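\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\too}{\longrightarrow}
\newcommand{\esp}{\quad\mbox{and}\quad}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{On finite extensions of affine crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete affine structures on infra-nilmanifolds through left symmetric products which are invariant under a finite group. We show that an extension of index two of an affine crystallographic group need not be affine crystallographic, which answers the realization problem for these groups in the negative. More precisely, we build in every dimension $n\geq135$ a closed infra-nilmanifold which has no complete affine structure, while one of its double covers has one. These manifolds are modelled on four-step nilpotent Lie groups, and four is the least possible nilpotency class.
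\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section1}

An \emph{affine structure} on a manifold $M$ is a flat and torsion free connection. It is \emph{complete} if its geodesics are defined for all times. A closed $n$-dimensional manifold with a complete affine structure is a quotient $\Ga\backslash\R^n$, where $\Ga$ is a group of affine transformations acting freely, properly discontinuously and cocompactly. A group which admits a faithful, properly discontinuous and cocompact affine action on some $\R^n$ is called \emph{affine crystallographic}. Milnor \cite{milnor} asked whether every torsion free virtually polycyclic group is of this kind. When the group is a lattice in a simply connected nilpotent Lie group, the question is about the Lie algebra, which has to carry a \emph{left symmetric product} \cite{auslander,fgh}. The paper \cite{burde} surveys these products. Scheuneman \cite{scheuneman} constructed them on three-step nilpotent Lie algebras and on nilpotent Lie algebras with an invertible derivation. Benoist \cite{benoist} found a nilpotent Lie algebra which has none, and so answered Milnor's question negatively; further examples are due to Burde and Grunewald \cite{bg}. Positive results hold for larger classes of actions \cite{di,dekimpe2}.

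A subgroup of finite index in an affine crystallographic group is affine crystallographic. The \emph{realization problem} asks for a converse: is every effective finite extension of an affine crystallographic group again affine crystallographic? For Euclidean crystallographic groups the corresponding statement is a classical theorem (see \cite{wolf}). In the affine case the problem was studied by Baues \cite{baues1,baues2}, and affine structures on virtually nilpotent groups were studied by Dekimpe \cite{dekimpe1}. For virtually polycyclic groups, Baues proved that the answer is positive exactly when the finite quotient has a fixed point in the deformation space of affine crystallographic actions. He obtained such fixed points in several cases, in particular when the associated nilpotent group has class at most three. To our knowledge, no extension was known for which the answer is negative. The counterexamples of \cite{benoist,bg} are nilpotent, and none of their subgroups of finite index is affine crystallographic. If completeness is dropped, a related phenomenon is known: by a theorem of Cooper and Goldman \cite{cg}, $\R P^3\#\R P^3$ has no affine structure, although it is doubly covered by the Hopf manifold $S^2\times S^1$.

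In this paper we settle the realization problem. We prove that \emph{for every $n\geq135$ there is a closed $n$-dimensional infra-nilmanifold whose fundamental group is not affine crystallographic, and which has a double cover carrying a complete affine structure} (see Theorem \ref{main}). The nilpotent Lie group involved has class four, which is optimal by the result of Baues just quoted.

The construction rests on the following observation. An invertible derivation $D$ of a Lie algebra defines the left symmetric product $u.v=D^{-1}[u,Dv]$. If $a$ and $m$ are eigenvectors of $D$ with eigenvalues $\delta$ and $d$, then
\begin{equation}\label{model}
a.m=\frac{d}{d+\delta}\,[a,m].
\end{equation}
We build a nilpotent Lie algebra which has invertible derivations, together with a finite group of automorphisms. This group is so large that any invariant left symmetric product has to follow \eqref{model} on certain elements, with the value $1$ assigned to four generators $x_0,\dots,x_3$. Two relations then impose the values $2$ and $-1$ on two other generators $t$ and $c$. Since $[x_0,c]\neq0$, the denominator in \eqref{model} would have to vanish.

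Here is the plan of the paper. Section \ref{section2} collects the definitions and the two classical results that we use. In Section \ref{section3}, we relate complete affine structures on infra-nilmanifolds to invariant left symmetric products. In Section \ref{section4}, we turn the observation above into an obstruction valid in any left symmetric algebra (see Proposition \ref{probs}). Section \ref{section5} contains the construction of a complex four-step nilpotent Lie algebra of dimension $64$. In Section \ref{section6}, we show that it has no left symmetric product invariant under a certain finite group, while it has one which is invariant under a subgroup of index two (see Theorem \ref{theoalg}). The manifolds are built in Section \ref{section7}.

\paragraph{Notations} All algebras are finite dimensional over $\R$ or $\C$. We write $\ad_u(v)=[u,v]$ in a Lie algebra and $\mathrm{L}_u(v)=u.v$ in an algebra $(U,.)$. The lower central series of a Lie algebra $\n$ is $\n^1=\n$, $\n^{k+1}=[\n,\n^k]$. If $\G$ is a complex Lie algebra, $\G_\R$ is the underlying real Lie algebra. An automorphism of a simply connected Lie group and its differential are denoted by the same letter.

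The group $W=\Z_2\times\Z_2$ is written $\{0,1,2,3\}$, with law $\oplus$, so that $k\oplus k=0$ and $1\oplus2=3$. We denote by $\e_0,\dots,\e_3$ the canonical basis of $\Z^4$ and by $\langle\;,\;\rangle$ the standard scalar product. The group $W$ acts on $\Z^4$ and on $\R^4$ by $k\,\e_i=\e_{i\oplus k}$.

\section{Basic definitions}\label{section2}

We fix here the terminology for the algebraic and geometric objects which appear below.
\begin{itemize}
\item A \emph{left symmetric product} on a Lie algebra $\n$ is a bilinear product such that, for any $u,v\in\n$,
\begin{equation}\label{lsa}
u.v-v.u=[u,v]\esp \mathrm{L}_{[u,v]}=[\mathrm{L}_u,\mathrm{L}_v].
\end{equation}
We then call $(\n,.)$ a \emph{left symmetric algebra}. If $F$ is a group of automorphisms of $\n$, the product is \emph{$F$-invariant} when $f(u.v)=f(u).f(v)$ for any $f\in F$ and $u,v\in\n$.

\item A \emph{lattice} in a simply connected nilpotent Lie group $G$ is a discrete cocompact subgroup. We use the following results of Mal'cev (see \cite[Chapter II]{raghunathan}). An isomorphism between lattices of two such groups extends uniquely to an isomorphism of the groups. If $\n_\Q$ is a rational form of the Lie algebra of $G$, then $\exp(\n_\Q)$ contains a lattice, and any two lattices contained in $\exp(\n_\Q)$ are commensurable. A lattice in a real unipotent algebraic group is Zariski dense.

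\item Let $G$ be a simply connected nilpotent Lie group and $F$ a finite group of automorphisms of $G$. The group $G\rtimes F$ acts on $G$ by $(g,f)h=gf(h)$. Let $\Ga$ be a torsion free subgroup of $G\rtimes F$ which projects onto $F$ and such that $\Ga\cap G$ is a lattice. Then $\Ga$ acts freely, properly discontinuously and cocompactly on $G$. The closed manifold $\Ga\backslash G$ is called an \emph{infra-nilmanifold modelled on $G$ with holonomy $F$}.

\item A subgroup of the affine group $\mathrm{Aff}(\R^n)$ is \emph{simply transitive} if it acts freely and transitively on $\R^n$. We use the following theorem of Fried, Goldman and Hirsch \cite[Theorem A and Section 7]{fgh}. If a nilpotent subgroup of $\mathrm{Aff}(\R^n)$ acts freely, properly discontinuously and cocompactly on $\R^n$, then it is a lattice in a connected unipotent simply transitive subgroup.
\end{itemize}

\section{Complete affine structures on infra-nilmanifolds}\label{section3}

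In this section, $\Ga\backslash G$ is an infra-nilmanifold with holonomy $F$ and $\n$ is the Lie algebra of $G$. We give a necessary condition and a sufficient condition for the existence of a complete affine structure. Both are known in substance (see \cite{baues1,dekimpe1} for the first and \cite{scheuneman} for the second). We include the proofs in the form in which we need them.

\begin{pr}\label{prnec}
If $\Ga$ is affine crystallographic, then $\n$ carries an $F$-invariant left symmetric product.
\end{pr}

{\bf Proof.} Let $\rho:\Ga\too\mathrm{Aff}(\R^n)$ be a properly discontinuous and cocompact action. It is free because $\Ga$ is torsion free. The subgroup $N=\Ga\cap G$ is nilpotent and has finite index. So $\rho(N)$ is a lattice in a connected unipotent simply transitive group $U$, and $\rho_{|N}$ extends to an isomorphism $\rho_0:G\too U$. Since $U$ is the Zariski closure of $\rho(N)$, it is normalized by $\rho(\Ga)$. For any $\gamma\in\Ga$, the two isomorphisms from $G$ to $U$ given by
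\[ g\mapsto\rho_0(\gamma g\gamma^{-1})\esp g\mapsto\rho(\gamma)\rho_0(g)\rho(\gamma)^{-1} \]
agree on $N$, and hence are equal. As $G\rtimes F=G\,\Ga$ and $G\cap\Ga=N$, the formula $g\gamma\mapsto\rho_0(g)\rho(\gamma)$ defines an affine action of $G\rtimes F$ on $\R^n$.

The finite group $F$ fixes the barycenter of any of its orbits. We take this point as the origin, so that each $f\in F$ acts by a linear map $\widetilde f$. For $u\in\n$, let $\ell(u)$ and $\pi(u)$ be the linear part and the translation part of $d\rho_0(u)$. Then $\ell$ is a representation of $\n$ and, for any $u,v\in\n$ and $f\in F$,
\[ \pi([u,v])=\ell(u)\pi(v)-\ell(v)\pi(u),\qquad \ell(fu)=\widetilde f\,\ell(u)\widetilde f^{-1},\qquad \pi(fu)=\widetilde f\,\pi(u). \]
The map $\pi:\n\too\R^n$ is bijective because $U$ is simply transitive. Thus $u.v=\pi^{-1}(\ell(u)\pi(v))$ is an $F$-invariant left symmetric product.\hfill$\square$

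\begin{pr}\label{prsuf}
If $\n$ has an invertible derivation $D$ which commutes with $F$, then $\Ga\backslash G$ carries a complete affine structure.
\end{pr}

{\bf Proof.} Since $D$ is a derivation, the map which sends $u$ to the pair formed by the linear part $\ad_u$ and the translation part $Du$ is a homomorphism from $\n$ to the Lie algebra of $\mathrm{Aff}(\n)$. It integrates to an affine action of $G$ on $\n$. The orbit map $\Psi:G\too\n$ of the origin is given by
\[ \Psi(\exp u)=Du+\sum_{j\geq1}\frac{1}{(j+1)!}\,\ad_u^j(Du). \]
If $u-u'\in\n^k$, then $\Psi(\exp u)-\Psi(\exp u')$ is congruent to $D(u-u')$ modulo $\n^{k+1}$. Moreover, $D$ induces a bijection of each quotient $\n^k/\n^{k+1}$. It follows by induction along the lower central series that $\Psi$ is bijective. Being a bijective orbit map, it is a diffeomorphism.

Since $F$ commutes with $D$, this action and the linear action of $F$ on $\n$ combine into an affine action of $G\rtimes F$, and $\Psi$ is equivariant for $G\rtimes F$. So $\Ga\backslash G$ is diffeomorphic to the complete affine manifold $\Ga\backslash\n$.\hfill$\square$

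\section{An obstruction in left symmetric algebras}\label{section4}

In this section, $(U,.)$ is a complex left symmetric algebra. We show that relations of the form \eqref{model} propagate along iterated brackets, whether or not the product comes from a derivation. We call a subset $S\subset U$ \emph{null} if $a.b=0$ for any $a,b\in S$. The elements of a null subset commute.

\begin{pr}\label{prprop}
Let $\{a,b\}$ be a null subset, where $a=b$ is allowed. Let $m\in U$ and $\la,\mu\in\C$ be such that $a.m=\la[a,m]$ and $b.m=\mu[b,m]$. Then
\begin{eqnarray}
(2-\la)\;a.[a,m]&=&[a,[a,m]],\label{eq1}\\
(\la+\mu-\la\mu)\;b.[a,m]&=&\mu\,[b,[a,m]].\label{eq2}
\end{eqnarray}
\end{pr}

{\bf Proof.} By \eqref{lsa}, we have $m.b=(\mu-1)[b,m]$ and
\[ [a,m].b=a.(m.b)-m.(a.b)=(\mu-1)\;a.[b,m]. \]
Put $p=[b,[a,m]]=[a,[b,m]]$. Since $[a,m].b=b.[a,m]-p$, we get the first of the two relations
\[ b.[a,m]=p+(\mu-1)\;a.[b,m]\esp a.[b,m]=p+(\la-1)\;b.[a,m], \]
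and the second follows by exchanging $a$ and $b$. The first relation, applied with $b=a$ and $\mu=\la$, gives \eqref{eq1}. Substituting the second into the first gives \eqref{eq2}.\hfill$\square$

\begin{co}\label{coprop}
Let $\{a,b\}$ be a null subset, $m\in U$ and $\delta>0$. Suppose that $a.m=\frac12[a,m]$ and $b.m=\frac1{1+\delta}[b,m]$. Then $v=[a,[a,m]]$ satisfies
\[ b.v=\frac3{3+\delta}\,[b,v]. \]
\end{co}

{\bf Proof.} Put $m_k=\ad_a^{k-1}m$. We show by induction on $k\geq1$ that
\[ a.m_k=\frac{k}{k+1}[a,m_k]\esp b.m_k=\frac{k}{k+\delta}[b,m_k]. \]
For $k=1$ this is the hypothesis. For $\la=\frac k{k+1}$ and $\mu=\frac k{k+\delta}$, we have
\[ 2-\la=\frac{k+2}{k+1}\esp\la+\mu-\la\mu=\mu\,\frac{k+1+\delta}{k+1}. \]
So \eqref{eq1} and \eqref{eq2} give the two formulas for $k+1$. The corollary is the case $k=3$.\hfill$\square$\\

We can now state the obstruction.

\begin{pr}\label{probs}
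There are no elements $x_0,x_1,x_2,x_3,t,c$ of $U$ with all the following properties.
\begin{enumerate}
\item[$(i)$] The subsets $\{x_1,x_2\}$ and $\{x_0,x_3,t\}$ are null.
\item[$(ii)$] $x_i.x_j=\frac12[x_i,x_j]$ whenever $i\oplus j\in\{1,2\}$.
\item[$(iii)$] The products $x_1.t$, $x_2.t$, $t.c$ and $x_0.c$ are scalar multiples of $[x_1,t]$, $[x_2,t]$, $[t,c]$ and $[x_0,c]$, respectively.
\item[$(iv)$] The elements $w=[x_2,[x_2,x_0]]$ and $v=[x_3,[x_3,x_2]]$ satisfy $w=[x_1,t]$ and $v=[t,[t,c]]$.
\item[$(v)$] The brackets $[x_1,w]$, $[x_2,w]$, $[t,v]$ and $[x_0,v]$ are non-zero.
\end{enumerate}
\end{pr}

{\bf Proof.} Suppose that such elements exist. We use the relation $w=[x_1,t]$ first and the relation $v=[t,[t,c]]$ afterwards.

We apply Corollary \ref{coprop} with $a=x_2$, $m=x_0$, $\delta=1$, and with $b=x_1$ or $b=x_2$. This gives
\[ x_1.w=\tfrac34[x_1,w]\esp x_2.w=\tfrac34[x_2,w]. \]
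Write $x_1.t=\la[x_1,t]$ and $x_2.t=\mu[x_2,t]$. Since $w=[x_1,t]$, Proposition \ref{prprop} with $(a,b,m)=(x_1,x_2,t)$ and property $(v)$ give
\[ \tfrac34(2-\la)=1\esp\tfrac34(\la+\mu-\la\mu)=\mu. \]
Hence $\la=\mu=\frac23$, and so
\[ t.x_2=x_2.t-[x_2,t]=\tfrac13[t,x_2]. \]

We can now apply Corollary \ref{coprop} with $a=x_3$ and $m=x_2$, first for $(b,\delta)=(t,2)$ and then for $(b,\delta)=(x_0,1)$. This gives
\begin{equation}\label{eq3}
t.v=\tfrac35[t,v]\esp x_0.v=\tfrac34[x_0,v].
\end{equation}
Put $u=[t,c]$, so that $v=[t,u]$. We have $v\neq0$ by $(v)$. We also have $[x_0,u]\neq0$, because $[t,[x_0,u]]=[x_0,v]$. Write $t.c=\la_0[t,c]$ and $x_0.c=\mu_0[x_0,c]$. Proposition \ref{prprop} with $(a,b,m)=(t,x_0,c)$ gives
\begin{eqnarray}
(2-\la_0)\;t.u&=&[t,u],\label{eq4}\\
(\la_0+\mu_0-\la_0\mu_0)\;x_0.u&=&\mu_0[x_0,u].\label{eq5}
\end{eqnarray}
By \eqref{eq4}, $\la_0\neq2$ and $t.u=\la_1[t,u]$ with $\la_1=1/(2-\la_0)$. Now \eqref{eq1} with $(a,m)=(t,u)$ and the first relation of \eqref{eq3} give $\frac35(2-\la_1)=1$. Thus $\la_1=\frac13$ and $\la_0=-1$, and \eqref{eq5} becomes
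\[ (2\mu_0-1)\;x_0.u=\mu_0[x_0,u]. \]
Since $[x_0,u]\neq0$, this forces $2\mu_0\neq1$. So $x_0.u=\mu_1[x_0,u]$ with
\begin{equation}\label{eq6}
(2\mu_0-1)\mu_1=\mu_0.
\end{equation}
Finally, \eqref{eq2} with $(a,b,m)=(t,x_0,u)$ and the second relation of \eqref{eq3} give
\[ \tfrac34\left(\tfrac13+\tfrac23\mu_1\right)=\mu_1, \]
that is, $\mu_1=\frac12$. Then \eqref{eq6} reads $\mu_0-\frac12=\mu_0$, which is a contradiction.\hfill$\square$

\section{A four-step nilpotent Lie algebra of dimension 64}\label{section5}

We look for a Lie algebra in which properties $(iv)$ and $(v)$ of Proposition \ref{probs} hold, and whose symmetries force the other three. We start from two small complex Lie algebras $\p$ and $\q$, one for each relation in $(iv)$. Each is the semi-direct product of an abelian Lie algebra with an abelian ideal. We name the basis vectors of the ideal by monomials. For instance, $x_2^2x_0$ stands for $[x_2,[x_2,x_0]]$.

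\begin{enumerate}
\item Let $\p=\mathrm{span}\{x_1,x_2\}\ltimes I$, where $I$ has the nine basis vectors
\[ x_1^ix_2^jx_0\quad(0\leq i\leq1,\ 0\leq j\leq2),\qquad x_2^3x_0,\qquad t,\qquad x_2t. \]
The elements $x_1,x_2$ act as commuting variables multiplying these monomials. The result is zero when it is not in the list, with the two exceptions
\begin{equation}\label{relp}
[x_1,t]=x_2^2x_0\esp[x_1,x_2t]=x_2^3x_0.
\end{equation}
We call $x_1,x_2,x_0,t$ the generators of $\p$.

\item Let $\q=\mathrm{span}\{t,x_0,x_3\}\ltimes J$, where $J$ has the thirteen basis vectors
\[ x_3^jx_2,\quad tx_3^jx_2,\quad x_0x_3^jx_2\quad(0\leq j\leq2),\qquad c,\quad tc,\quad x_0c,\quad x_0tc. \]
The elements $t,x_0,x_3$ act by the same rule, with the two exceptions
\begin{equation}\label{relq}
[t,tc]=x_3^2x_2\esp[t,x_0tc]=x_0x_3^2x_2.
\end{equation}
We call $t,x_0,x_3,x_2,c$ the generators of $\q$.
\end{enumerate}

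To see that $\p$ and $\q$ are Lie algebras, we must check that the operators commute. The first seven basis vectors of $I$, and the first nine of $J$, span the quotient of a polynomial ring by a monomial ideal, so the operators commute there. On the remaining basis vectors, the only non-zero composites of two distinct operators are $x_1x_2$ applied to $t$, and $x_0t$ applied to $c$ or to $tc$. In both orders they give $x_2^3x_0$, $x_0tc$ and $x_0x_3^2x_2$, respectively. In each algebra the composite of any four operators vanishes, while some composite of three does not. So $\p$ and $\q$ are four-step nilpotent.

We assign to $x_i$, $t$ and $c$ the \emph{weights}
\[ \e_i,\qquad\tau=(1,-1,2,0)\esp\kappa=(-2,2,-3,2), \]
and to a monomial the sum of the weights of its letters. Since $\e_1+\tau=2\e_2+\e_0$ and $2\tau+\kappa=2\e_3+\e_2$, the relations \eqref{relp} and \eqref{relq} are homogeneous. So $\p$ and $\q$ are graded by $\Z^4$.

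For $k\in W$, let $\p_k$ and $\q_k$ be copies of $\p$ and $\q$ in which $x_i$, $t$ and $c$ are renamed $x_{i\oplus k}$, $t_k$ and $c_k$, and in which each weight $\al$ is replaced by $k\al$. Consider the direct product
\[ \mathfrak{P}=\prod_{k\in W}(\p_k\times\q_k). \]
Each of the twelve letters $x_k,t_k,c_k$ ($k\in W$) defines a homogeneous element of $\mathfrak P$. Its component in a factor is the generator with that name if there is one, and zero otherwise. \emph{We denote by $\G$ the subalgebra of $\mathfrak P$ generated by these twelve elements}, and we put $t=t_0$ and $c=c_0$.

The Lie algebra $\G=\bigoplus_\al\G_\al$ is graded by $\Z^4$ and projects onto each factor. An element $k\in W$ acts on $\mathfrak P$ by sending $\p_l$ to $\p_{l\oplus k}$ and $\q_l$ to $\q_{l\oplus k}$. It sends $x_l,t_l,c_l$ to $x_{l\oplus k},t_{l\oplus k},c_{l\oplus k}$. So it is an automorphism of $\G$, and it maps $\G_\al$ onto $\G_{k\al}$.

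Let $\Phi$ be the set of weights of $\G$. It is the union of the $W$-orbits of the weights of $\p$ and $\q$, which are listed in Table \ref{table}. In this table, the \emph{shape} of $\al\in\Z^4$ is the list, in increasing order, of the distances of its four coordinates to $6\Z$. The last column gives the values on the orbit of the linear form
\begin{equation}\label{eqd}
d(\al)=\al_0+2\al_1+2\al_2+\al_3.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{rllccc}
\hline
row & vectors of $\p$ & vectors of $\q$ & representative of the orbit & shape & values of $d$\\
\hline
1 & $x_0,\ x_1,\ x_2$ & $x_0,\ x_2,\ x_3$ & $(1,0,0,0)$ & $0001$ & $1,\ 2$\\
2 & $t$ & $t$ & $(1,-1,2,0)$ & $0112$ & $3$\\
3 & & $c$ & $(-2,2,-3,2)$ & $2223$ & $-2,\ -1$\\
4 & $x_1x_0$ & $x_3x_2$ & $(1,1,0,0)$ & $0011$ & $3$\\
5 & $x_2x_0$ & $x_0x_2$ & $(1,0,1,0)$ & $0011$ & $3$\\
6 & $x_2t$ & $tx_2$ & $(1,-1,3,0)$ & $0113$ & $5,\ 4$\\
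7 & $x_1x_2x_0$ & $x_0x_3x_2$ & $(1,1,1,0)$ & $0111$ & $5,\ 4$\\
8 & $x_2^2x_0$ & & $(1,0,2,0)$ & $0012$ & $5,\ 4$\\
9 & $x_1x_2^2x_0$ & & $(1,1,2,0)$ & $0112$ & $7,\ 5$\\
10 & $x_2^3x_0$ & & $(1,0,3,0)$ & $0013$ & $7,\ 5$\\
11 & & $x_3^2x_2$ & $(0,0,1,2)$ & $0012$ & $4,\ 5$\\
12 & & $x_0x_3^2x_2$ & $(1,0,1,2)$ & $0112$ & $5,\ 7$\\
13 & & $tx_3x_2$ & $(1,-1,3,1)$ & $1113$ & $6$\\
14 & & $tx_3^2x_2$ & $(1,-1,3,2)$ & $1123$ & $7,\ 8$\\
15 & & $tc$ & $(-1,1,-1,2)$ & $1112$ & $1,\ 2$\\
16 & & $x_0c$ & $(-1,2,-3,2)$ & $1223$ & $-1,\ 1$\\
17 & & $x_0tc$ & $(0,1,-1,2)$ & $0112$ & $2,\ 4$\\
\hline
\end{tabular}
\caption{The $W$-orbits of weights of $\G$.}\label{table}
\end{table}

The seventeen orbits are distinct. Indeed, the shape is invariant under $W$, and so is $i\oplus j$ for a pair of positions $\{i,j\}$. For the two non-zero coordinates in rows 4, 5, 8 and 11, this sum is $1$, $2$, $2$ and $1$, respectively. For the positions of the coordinates $0$ and $2$ in rows 2, 9, 12 and 17, it is $1$, $1$, $2$ and $3$, and row 2 has a negative coordinate whereas row 9 has none. The orbits in rows 4 and 5 have two elements and the others have four. So $\Phi$ has $64$ elements.

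\begin{pr}\label{prg}
The Lie algebra $\G$ is four-step nilpotent. For any $\al\in\Phi$ the space $\G_\al$ is one dimensional, so $\dim\G=64$. The elements $x_0,\dots,x_3,t,c$ have properties $(iv)$ and $(v)$ of Proposition \ref{probs}.
\end{pr}

{\bf Proof.} The first assertion holds because $\G$ is a subalgebra of $\mathfrak P$ which projects onto each factor. A weight in rows 8--17 occurs in only one factor, and with multiplicity one. So its weight space is one dimensional.

Now let $\al$ be in rows 1--7. The space $\G_\al$ is spanned by iterated brackets of the twelve generators. Take such a bracket with a non-zero component in some factor. This component is, up to sign, a basis vector in rows 1--7. The exceptional rules \eqref{relp} and \eqref{relq}, and the brackets which follow them, only produce vectors in rows 8--14. So our bracket consists exactly of the letters in the name of this basis vector, and these letters are determined by $\al$. In rows 1--6 there are at most two letters, so $\dim\G_\al=1$. In row 7 we may assume that the letters are $x_0,x_1,x_2$. We have $[x_1,x_2]=0$ since $\e_1+\e_2\notin\Phi$. So $\G_\al$ is spanned by $[x_1,[x_2,x_0]]=[x_2,[x_1,x_0]]$.

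The two sides of $[x_2,[x_2,x_0]]=[x_1,t]$ have weight $(1,0,2,0)$. This weight occurs only in $\p_0$, where the relation holds by \eqref{relp}. In the same way, $[x_3,[x_3,x_2]]=[t,[t,c]]$ has weight $(0,0,1,2)$, which occurs only in $\q_0$, where it holds by \eqref{relq}. This proves $(iv)$. The four brackets in $(v)$ have the non-zero components $x_1x_2^2x_0$ and $x_2^3x_0$ in $\p_0$, and $tx_3^2x_2$ and $x_0x_3^2x_2$ in $\q_0$.\hfill$\square$\\

The finite group of the next section sees the weights only modulo $6$, and complex conjugation changes their signs. The following proposition shows that this causes no confusion for the weights that we need. Congruences are taken modulo $6\Z^4$.

\begin{pr}\label{prmod}
\begin{enumerate}
\item If $\be$ is one of
\[ 2\e_i\ \ (i\in W),\qquad\e_0+\e_3,\qquad\e_1+\e_2,\qquad2\tau,\qquad\tau+\e_0,\qquad\tau+\e_3, \]
then $\be\not\equiv0$ and $\be\not\equiv\pm\al$ for any $\al\in\Phi$.
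\item If $\be\in\Phi$ is in row 4, 5, 6, 8, 15 or 16, then $\be\not\equiv0$ and $\be\not\equiv-\al$ for any $\al\in\Phi$. Moreover, the only $\al\in\Phi$ with $\al\equiv\be$ is $\be$.
\end{enumerate}
\end{pr}

{\bf Proof.} Two vectors which are congruent up to sign have the same shape, and none of the vectors considered has shape $0000$.
\begin{enumerate}
\item The vectors $2\e_i$, $2\tau=(2,-2,4,0)$ and $\tau+\e_0=(2,-1,2,0)$ have shapes $0002$, $0222$ and $0122$, which do not occur in Table \ref{table}. The vectors $\e_0+\e_3$ and $\e_1+\e_2$ have shape $0011$. The positions of their non-zero coordinates have sum $3$ in $W$, whereas this sum is $1$ or $2$ in rows 4 and 5. Finally, $\tau+\e_3=(1,-1,2,1)$ has shape $1112$, which occurs only in row 15. The sum of its coordinates is $3$, whereas it is $1$ in row 15, and $3$ is not congruent to $\pm1$ modulo $6$.
\item Suppose that $\be\equiv\pm\al$ with $\al\in\Phi$. The shape, together with the positions of the non-zero coordinates, shows that $\al$ and $\be$ are in the same row. In rows 4, 5 and 8 all coordinates lie in $\{0,1,2\}$ and one of them is $1$. So the sign is $+$ and $\al=\be$. In rows 6 and 16 exactly one coordinate has absolute value $3$, and in row 15 exactly one has absolute value $2$. This coordinate has the same position in $\al$ and in $\be$. Since $W$ acts freely on the positions, $\al=\be$. The sign is $+$ because $\be$ has a coordinate equal to $\pm1$.\hfill$\square$
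\end{enumerate}

\section{Left symmetric products invariant under a finite group}\label{section6}

Put $\omega=e^{i\pi/3}$. For $z\in\Z^4$, let $\theta_z$ be the automorphism of $\G$ which multiplies $\G_\al$ by $\omega^{\langle z,\al\rangle}$. These automorphisms form a group $A\simeq(\Z/6\Z)^4$, and $k\,\theta_z\,k^{-1}=\theta_{kz}$ for any $k\in W$. We consider the finite groups of automorphisms
\[ F=A\rtimes W\esp F'=A\rtimes\{0,3\}. \]
The subgroup $F'$ has index two in $F$. In order to obtain torsion free groups in Section \ref{section7}, we allow an abelian factor.

\begin{theo}\label{theoalg}
Let $E$ be a real representation of $W$, regarded as an abelian Lie algebra on which $A$ acts trivially, and put $\n=\G_\R\oplus E$. The following assertions hold.
\begin{enumerate}
\item The Lie algebra $\n$ has an invertible derivation which commutes with $F'$. In particular, it carries an $F'$-invariant left symmetric product.
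\item The Lie algebra $\n$ carries no $F$-invariant left symmetric product.
\end{enumerate}
\end{theo}

{\bf Proof.}
\begin{enumerate}
\item Let $D$ be the identity on $E$ and the multiplication by $d(\al)$ on $\G_\al$, where $d$ is given by \eqref{eqd}. It is a derivation because $d$ is linear, and it is invertible by the last column of Table \ref{table}. It commutes with $A$. It also commutes with $3\in W$, since this element exchanges the positions $0$ and $3$ and the positions $1$ and $2$. The product $u.v=D^{-1}[u,Dv]$ is then left symmetric and $F'$-invariant.

\item Suppose that such a product exists, and extend it bilinearly to the complexification $U$ of $\n$. We have a decomposition into ideals
\[ U=\G\oplus\overline{\G}\oplus E_\C. \]
The group $F$ preserves each summand, and it acts on the first one as it does on $\G$. The element $\theta_z$ multiplies $\overline{\G_\al}$ by $\omega^{-\langle z,\al\rangle}$ and fixes $E_\C$. For $\be\in\Z^4$, put
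\[ U_\be=\left\{u\in U,\ \theta_zu=\omega^{\langle z,\be\rangle}u\ \mbox{ for any }z\in\Z^4\right\}. \]
This space is the sum of the $\G_\al$ with $\al\equiv\be$, of the $\overline{\G_\al}$ with $\al\equiv-\be$ and, if $\be\equiv0$, of $E_\C$. Since the product is $A$-invariant,
\begin{equation}\label{eqgr}
\G_\al.\G_{\al'}\subset U_{\al+\al'}.
\end{equation}
We check that the elements $x_0,\dots,x_3,t,c$ of $\G\subset U$ have the five properties of Proposition \ref{probs}.

By the first part of Proposition \ref{prmod}, $U_\be=0$ when $\be$ is the sum of two weights, equal or not, taken in $\{\e_1,\e_2\}$ or in $\{\e_0,\e_3,\tau\}$. So $(i)$ follows from \eqref{eqgr}.

The brackets $[x_i,x_j]$ with $i\oplus j\in\{1,2\}$ are non-zero, and their weights are in rows 4 and 5. The brackets $[x_1,t]$, $[x_2,t]$, $[t,c]$ and $[x_0,c]$ are non-zero, and their weights are in rows 8, 6, 15 and 16. For each of these weights $\be$, the second part of Proposition \ref{prmod} gives $U_\be=\G_\be$. By Proposition \ref{prg}, this space is spanned by the corresponding bracket. So \eqref{eqgr} gives $(iii)$, and it also gives $x_i.x_j=\la[x_i,x_j]$ for some $\la\in\C$ when $i\oplus j\in\{1,2\}$.

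The automorphism $i\oplus j\in W$ exchanges $x_i$ and $x_j$ and preserves the product. Hence $x_j.x_i=\la[x_j,x_i]$, and
\[ [x_i,x_j]=x_i.x_j-x_j.x_i=2\la[x_i,x_j]. \]
Thus $\la=\frac12$, which is $(ii)$. Properties $(iv)$ and $(v)$ hold by Proposition \ref{prg}. This contradicts Proposition \ref{probs}.\hfill$\square$
\end{enumerate}

\begin{remark}
The derivation $D$ has eigenvalues of both signs, and this cannot be avoided. Der\'e \cite{dere} proved that a Lie algebra with a positive grading has one which is preserved by any given finite group of automorphisms. The derivation attached to such a grading would define an $F$-invariant left symmetric product.
\end{remark}

\section{Infra-nilmanifolds with an affine double cover}\label{section7}

In this section, we pass from Theorem \ref{theoalg} to manifolds. We need an $F$-invariant lattice and a torsion free extension with holonomy $F$.

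Let $G_0$ be the simply connected Lie group with Lie algebra $\G_\R$. The Lie algebras $\p$ and $\q$ have integer structure constants in their monomial bases. So the rational subalgebra $\G_\Q$ generated by the twelve generators is a graded, $W$-invariant rational form of the complex Lie algebra $\G$. Then $\G_\Q\otimes\Q(\omega)$, regarded as a Lie algebra over $\Q$, is a rational form of $\G_\R$, and it is invariant under $F$. Choose a lattice of $G_0$ contained in the exponential of this rational form. Its images under $F$ are pairwise commensurable, so their intersection $\Lambda$ is an $F$-invariant lattice of $G_0$.

The Hantzsche--Wendt group is a torsion free crystallographic subgroup of $\R^3\rtimes W$, where $W$ acts by the diagonal orthogonal matrices of determinant one. It projects onto $W$ and its translation subgroup is $\Z^3$ (see \cite[Section 3.5]{wolf}). Fix $n\geq135$ and put $s=n-132$. The product of this group with $\Z^{s-3}$ is a torsion free subgroup $H$ of $\R^s\rtimes W$, which projects onto $W$ and has translation subgroup $\Z^s$. Put
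\[ E=\R^4\oplus\R^s\esp G=G_0\times E, \]
where $W$ permutes the coordinates of $\R^4$ and $A$ acts trivially on $E$. Then $G$ is a four-step nilpotent Lie group of dimension $128+4+s=n$, and $F$ is a group of automorphisms of $G$. We define
\[ \Ga=\left\{\left((g,z,h),\theta_zk\right),\ g\in\Lambda,\ z\in\Z^4,\ (h,k)\in H\right\}\subset G\rtimes F\esp\Ga'=\Ga\cap(G\rtimes F'). \]

\begin{pr}\label{prgroup}
The sets $\Ga$ and $\Ga'$ are torsion free groups, and $\Ga'$ has index two in $\Ga$. The quotients $M=\Ga\backslash G$ and $M'=\Ga'\backslash G$ are infra-nilmanifolds with holonomy $F$ and $F'$, respectively.
\end{pr}

{\bf Proof.} In $G\rtimes F$ we have
\[ \left((g,z,h),\theta_zk\right)\left((g',z',h'),\theta_{z'}k'\right)=\left(\left(g\,(\theta_zk)(g'),\,z+kz',\,h+kh'\right),\theta_{z+kz'}\,(k\oplus k')\right). \]
Since $\Lambda$ is $F$-invariant, $\Ga$ is a subgroup isomorphic to $\Lambda\rtimes(\Z^4\rtimes H)$. It is torsion free because $\Lambda$, $\Z^4$ and $H$ are. It projects onto $F$, so $\Ga'$ projects onto $F'$ and has index two. Finally,
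\[ \Ga\cap G=\Ga'\cap G=\Lambda\times6\Z^4\times\Z^s \]
is a lattice of $G$.\hfill$\square$\\

We arrive at our main result.

\begin{theo}\label{main}
For every $n\geq135$, there exist a closed $n$-dimensional infra-nilmanifold $M$, modelled on a four-step nilpotent Lie group, and a double cover $M'\too M$ with the following properties.
\begin{enumerate}
\item The manifold $M'$ carries a complete affine structure.
\item The group $\pi_1(M)$ is not affine crystallographic. In particular, $M$ carries no complete affine structure.
\end{enumerate}
\end{theo}

{\bf Proof.} Take $M$ and $M'$ as in Proposition \ref{prgroup}. The Lie algebra of $G$ is $\G_\R\oplus E$, so Theorem \ref{theoalg} applies. Its first assertion and Proposition \ref{prsuf}, used with $\Ga'$ and $F'$, give a complete affine structure on $M'$. Its second assertion and Proposition \ref{prnec} show that $\pi_1(M)=\Ga$ is not affine crystallographic.\hfill$\square$

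\begin{co}\label{comain}
The realization problem has a negative answer. There is a torsion free affine crystallographic group $\Ga'$ with a torsion free effective extension $\Ga$ of index two which is not affine crystallographic.
\end{co}

{\bf Proof.} It only remains to see that the extension is effective, that is, that $\Ga'$ contains its centralizer in $\Ga$. If $(g,f)\in\Ga$ centralizes the lattice $\Ga'\cap G$, then it centralizes $G$. So $f$ is an inner automorphism of $G$, and hence is unipotent. Since $f$ has finite order, it is trivial. Thus $(g,f)\in\Ga\cap G\subset\Ga'$.\hfill$\square$

\begin{remark}
\begin{enumerate}
\item By the criterion of Baues \cite{baues1}, the element of order two of $\mathrm{Out}(\Ga')$ defined by $\Ga$ has no fixed point in the deformation space of affine crystallographic actions of $\Ga'$, although this space is not empty.
\item The nilpotency class in Theorem \ref{main} cannot be lowered. The fundamental group of an infra-nilmanifold modelled on a group of class at most three is always affine crystallographic \cite{dekimpe1,baues1}.
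\item A closed affine manifold with nilpotent holonomy and a parallel volume form is complete \cite[Theorem A]{fgh}. Applying this to the nilmanifold which covers $M$, we see that $M$ has no affine structure with a parallel volume form, and no flat pseudo-Riemannian metric. We do not know whether $M$ has an incomplete affine structure.
\item We have not tried to minimize the dimension. We also do not know whether the double cover $M'$ can be chosen to be a nilmanifold.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{auslander} L. Auslander, Simply transitive groups of affine motions, Amer. J. Math. 99 (1977) 809--826.

\bibitem{baues1} O. Baues, Finite extensions and unipotent shadows of affine crystallographic groups, C. R. Math. Acad. Sci. Paris 335 (2002) 785--788.

\bibitem{baues2} O. Baues, Deformation spaces for affine crystallographic groups, in: Cohomology of Groups and Algebraic $K$-theory, Adv. Lect. Math. 12, International Press, 2010.

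\bibitem{benoist} Y. Benoist, Une nilvari\'et\'e non affine, J. Differential Geom. 41 (1995) 21--52.

\bibitem{burde} D. Burde, Left-symmetric algebras, or pre-Lie algebras in geometry and physics, Cent. Eur. J. Math. 4 (2006) 323--357.

\bibitem{bg} D. Burde, F. Grunewald, Modules for certain Lie algebras of maximal class, J. Pure Appl. Algebra 99 (1995) 239--254.

\bibitem{cg} D. Cooper, W. Goldman, A 3-manifold with no real projective structure, Ann. Fac. Sci. Toulouse Math. 24 (2015) 1219--1238.

\bibitem{dekimpe1} K. Dekimpe, Almost-Bieberbach Groups: Affine and Polynomial Structures, Lecture Notes in Math. 1639, Springer, 1996.

\bibitem{dekimpe2} K. Dekimpe, Any virtually polycyclic group admits a NIL-affine crystallographic action, Topology 42 (2003) 821--832.

\bibitem{di} K. Dekimpe, P. Igodt, Polycyclic-by-finite groups admit a bounded-degree polynomial structure, Invent. Math. 129 (1997) 121--140.

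\bibitem{dere} J. Der\'e, Gradings on Lie algebras with applications to infra-nilmanifolds, Groups Geom. Dyn. 11 (2017) 105--120.

\bibitem{fgh} D. Fried, W. Goldman, M. W. Hirsch, Affine manifolds with nilpotent holonomy, Comment. Math. Helv. 56 (1981) 487--523.

\bibitem{milnor} J. Milnor, On fundamental groups of complete affinely flat manifolds, Adv. Math. 25 (1977) 178--187.

\bibitem{raghunathan} M. S. Raghunathan, Discrete Subgroups of Lie Groups, Springer, 1972.

\bibitem{scheuneman} J. Scheuneman, Affine structures on three-step nilpotent Lie algebras, Proc. Amer. Math. Soc. 46 (1974) 451--454.

\bibitem{wolf} J. A. Wolf, Spaces of Constant Curvature, sixth edition, AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
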